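# A short proof of the Swanson–Taylor theorem on minimal primes of conditional independence ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanson and Taylor described the minimal primes of the ideal $I^{\langle t\rangle}$ of slice minors of a generic hypermatrix in terms of switchable sets. We prove their theorem in about a page, over any field, starting from the definitions. The key observation is that a set is switchable exactly when its indicator function is a zero of the ideal. One lemma about proportional vectors then does both the combinatorial and the algebraic work. In a separate section we answer a question of Swanson and Taylor: the minimal primary components of $I^{\langle t\rangle}$ are prime for every $t$.

## 1. Introduction

### The theorem

Fix a field $k$, positive integers $r_1,\dots,r_n$, and $1\le t\le n$. Put
$$N=[r_1]\times\dots\times[r_n],\qquad R=k[x_a:a\in N].$$
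Let $d(a,b)$ be the number of coordinates in which $a,b\in N$ differ. Call $a$ and $b$ *adjacent* if $d(a,b)=1$. The *components* of a set $S\subseteq N$ are the connected components of the resulting graph on $S$.

For $i\le t$, let $(a',b')$ be the pair obtained from $(a,b)$ by exchanging their $i$th coordinates. We call this operation a *switch*; the word always refers to a coordinate $i\le t$. Put
$$f_{i,a,b}=x_ax_b-x_{a'}x_{b'},\qquad I=I^{\langle t\rangle}=\bigl(f_{i,a,b}: i\le t,\ d(a,b)=2\bigr).$$
This ideal encodes the statements that $X_i$ and $X_j$ are independent given all the other random variables, for $i\le t$ and $i<j$.

A set $S\subseteq N$ is *switchable* ($t$-switchable in [ST]) if every switch of two points of $S$ at distance $2$ gives two points of $S$. For such a set, put
$$P_S=(x_a:a\notin S)+\bigl(f_{i,a,b}: i\le t,\ a\text{ and }b\text{ in the same component of }S\bigr).$$
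As in [ST], a switchable set $S$ is *maximal* if $P_S$ and $P_T$ are incomparable for every switchable $T\supsetneq S$.

**Theorem A** (Swanson–Taylor [ST, Theorem 4.13]). *The minimal primes of $I$ are exactly the ideals $P_S$ with $S$ maximal switchable.*

### Previous work

Fink [F] treated the case $n=3$, $t=1$. The case $t=1$, $r_1=2$ is covered by the binomial edge ideals of [HHHKR] and [O]. The general case $t=1$ is covered by Rauh and Ay [RA] and Rauh [R]. Rauh's argument is short, but it quotes the primality of generic determinantal ideals and passes through the algebraic closure of $k$.

For arbitrary $t$, the only proof I know is that of [ST]. Sammartano [Sa] extends it to $s$-Hankel hypermatrices, following the same plan and reusing some of its lemmas. That proof has four ingredients:

1. Combinatorial inductions showing that components are closed under switches [ST, Lemmas 3.2, 3.4, 3.5].
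2. A cubic identity among minors [ST, Lemma 4.10], iterated along a specially chosen path. The choice of path is written out in [Sa, §2].
3. Hà's theorem [H] that the $2\times2$ minors of a generic hypermatrix generate a prime ideal, applied to each component [ST, Theorem 4.3].
4. The primality of sums of primes in disjoint variables over $\bar k$, followed by faithfully flat descent [ST, Theorem 4.5].

### What is new

Section 2 proves Theorem A without these four ingredients and without quoting any other result. Ingredients 1 and 2 are replaced by a single lemma, applied once to the indicator function of $S$ and once to the generic point of a prime. Ingredients 3 and 4 are replaced by one monomial map. Its kernel is found from the fact that transpositions generate the symmetric group.

The tools themselves are familiar. Propagating proportionality along paths is the idea used for $t=1$ in [R, §3]; see also [F]. Finding the kernel of a monomial map by connecting monomials with equal images is standard [St, Chapters 4 and 5], and [ST, Lemma 6.2] is a Gröbner basis version of that step. The simplification comes from using the proportionality argument twice and from treating all components at once.

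Section 3 is not needed for Theorem A. It proves the following further result.

**Theorem B.** *For every $t$, the primary component of $I$ at each minimal prime $P$ is $P$ itself.*

This was known for $t=1$, where $I$ is radical [RA, R], and for $t\ge n-1$ [ST, Theorem 5.5]. Swanson and Taylor ask about the remaining cases [ST, §§5 and 7], and I know of no earlier answer. The ideal $I$ is not radical in general [ST, §7].

## 2. Proof of Theorem A

A *zero* of $I$ is an array $p=(p_a)_{a\in N}$, with entries in a commutative $k$-algebra, at which all generators of $I$ vanish. Its *support* is $\{a:p_a\ne0\}$.

A switch is an involution and preserves distance. So $S$ is switchable if and only if
$$a,b\in S\iff a',b'\in S\qquad\text{for every switch with }d(a,b)=2. \tag{1}$$
In other words, *$S$ is switchable if and only if its indicator function $\mathbf 1_S\in k^N$ is a zero of $I$.*

**Lemma 1.** *Let $p$ be a zero of $I$, and suppose that $p_a$ is invertible for all $a$ in a set $S$. Then $p_ap_b=p_{a'}p_{b'}$ for every switch of two points $a,b$ in the same component of $S$.*

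*Proof.* Fix $i\le t$. Let $L(a)$ be the vector of the $r_i$ values of $p$ obtained by varying the $i$th coordinate of $a$.

Suppose that $a,b\in S$ are adjacent. If they differ in coordinate $i$, then $L(b)=L(a)$. Otherwise, the $2\times2$ minors of the matrix with rows $L(a),L(b)$ are generators of $I$ evaluated at $p$, so they vanish. Since $L(a)$ has the invertible entry $p_a$, it follows that $L(b)$ is a multiple of $L(a)$.

Following a path, we see that $L(b)$ is a multiple of $L(a)$ whenever $a$ and $b$ lie in the same component. The minor in columns $a_i,b_i$ then vanishes, and this minor is $p_ap_b-p_{a'}p_{b'}$. ∎

**Lemma 2.** *If $S$ is switchable, then $P_S$ is a prime ideal containing $I$, and $x_a\in P_S$ if and only if $a\notin S$.*

*Proof.* Let $f_{i,a,b}$ be a nonzero generator of $I$. By (1), either both of its terms involve a variable indexed outside $S$, or $a,a',b$ is a path in $S$. In both cases it lies in $P_S$. Thus $I\subseteq P_S$.

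Now apply Lemma 1 to $\mathbf 1_S$. If $a,b$ lie in a component $C$, it gives $a',b'\in S$. Since $d(a,a')\le1$ and $d(b,b')\le1$, both points lie in $C$. Thus
$$\text{each component of }S\text{ is closed under all switches.} \tag{2}$$

Call $\bar a=(a_{t+1},\dots,a_n)$ the *tail* of $a$; it is empty if $t=n$. Define a $k$-algebra map $\varphi$ from $R$ to a polynomial ring in new variables $y,z$ by
$$\varphi(x_a)=\begin{cases} y_{C,1,a_1}\cdots y_{C,t,a_t}\,z_{C,\bar a}&\text{if $a$ lies in the component $C$ of $S$},\\ 0&\text{if }a\notin S.\end{cases}$$
It suffices to show that $P_S=\ker\varphi$. The inclusion $P_S\subseteq\ker\varphi$ follows from (2).

Take two monomials in the variables $x_a$, $a\in S$, with the same image. Write each as a table, with one row $a$ for each factor $x_a$. Comparing the $z$'s, we can order the rows so that corresponding rows lie in the same component and have the same tail. Comparing the $y$'s, we see that within the rows belonging to any one component, the $i$th columns of the two tables are rearrangements of each other, for each $i\le t$.

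Every permutation is a product of transpositions. So we can turn the first table into the second by repeatedly switching two rows of the same component. By (2), the rows stay in that component, and each step changes the monomial by a multiple of a generator of $P_S$. Hence the two monomials are congruent modulo $P_S$.

Choose one such monomial for each image that occurs. The chosen monomials span $R/P_S$ over $k$. Their images are distinct monomials, hence linearly independent. Therefore $P_S=\ker\varphi$. ∎

*Proof of Theorem A.* Let $Q\supseteq I$ be prime. The images $p_a$ of the $x_a$ in the fraction field of $R/Q$ form a zero of $I$. Its support $S$ satisfies (1), because $p_ap_b=p_{a'}p_{b'}$ when $d(a,b)=2$. Lemma 1 now gives $P_S\subseteq Q$. By Lemma 2, the minimal primes of $I$ are therefore the minimal members of the family $\{P_S: S\text{ switchable}\}$.

By the last assertion of Lemma 2, $P_T\subseteq P_S$ forces $T\supseteq S$. Hence $P_T\subsetneq P_S$ holds exactly when $T\supsetneq S$ and the two ideals are comparable. So $P_S$ is a minimal member of the family exactly when $S$ is maximal. ∎

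## 3. Proof of Theorem B

Let $P=P_S$ be a minimal prime of $I$. Let $A=(R/I)_P$, with maximal ideal $\mathfrak m$ and residue field $K$. The $P$-primary component of $I$ is the kernel of $R\to A$, so it suffices to prove that $\mathfrak m=0$.

Suppose that $\mathfrak m\neq0$. We will find a tangent vector pointing out of $V(P)$, cut it down to the direction of a line contained in $V(I)$, and so contradict the minimality of $P$.

**Squares.** Give coordinate $j$ the *type* $\min(j,t+1)$. An *edge* is a pair of adjacent points, and its type is that of the coordinate in which they differ.

Suppose that $a,b$ differ in exactly two coordinates, and that these have different types. Let $a',b'$ be their two common neighbours, in either order. We call $a,a',b,b'$ a *square*, with *diagonals* $\{a,b\}$ and $\{a',b'\}$. The nonzero generators of $I$ are exactly the binomials $x_ax_b-x_{a'}x_{b'}$ of squares. Two edges of different types at a common point span a square. By (1), if $S$ contains one diagonal of a square, then it contains the other.

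**Step 1: a tangent vector.** Let $p_a$ be the image of $x_a$ in $K$. Then $p$ is a zero of $I$ with support $S$.

The images of the $x_a$ in $A$ also form a zero of $I$, and they are invertible for $a\in S$. By Lemma 1, the binomial generators of $P_S$ vanish in $A$. So $\mathfrak m$ is generated by the $x_a$ with $a\notin S$.

By Nakayama's lemma there is a nonzero $K$-linear map $\delta:\mathfrak m/\mathfrak m^2\to K$. Put $v_a=\delta(x_a)$ for $a\notin S$, and $v_a=0$ for $a\in S$. The support $U$ of $v$ is nonempty and disjoint from $S$. Every square satisfies
$$p_av_b+v_ap_b=p_{a'}v_{b'}+v_{a'}p_{b'}. \tag{3}$$
Indeed, both sides vanish if the square lies in $S$. Otherwise neither diagonal lies in $S$, and the two sides are $\delta(x_ax_b)$ and $\delta(x_{a'}x_{b'})$.

Call a diagonal *mixed* if it has one end in $S$ and the other in $U$. A side of (3) is nonzero exactly when its diagonal is mixed. So if one diagonal of a square is mixed, then both are.

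**Step 2: cutting it down.** We claim that there is a nonempty $W\subseteq U$ such that the array $w$, equal to $v$ on $W$ and to $0$ elsewhere, is a zero of $I$ and satisfies (3) in place of $v$.

If no point of $U$ is adjacent to a point of $S$, then no square has two mixed diagonals, and so none has one. Any one-point set $W\subseteq U$ then works.

Otherwise, choose adjacent points $u\in U$ and $s\in S$. Say they differ in coordinate $j$, of type $\theta$. Let $H$ be the set of points that agree with $u$ in all coordinates of type $\theta$. For $a\in H$, let $a^*$ be $a$ with its $j$th coordinate changed to $s_j$, so that $aa^*$ is an edge of type $\theta$. Put
$$W=\{a\in H\cap U: a^*\in S\}.$$
This set contains $u$.

Let $a\in W$, and let $ac$ be an edge whose type is not $\theta$. Then $c\in H$, and (3) for the square $a,c,c^*,a^*$ reads $v_ap_{c^*}=v_cp_{a^*}$. In particular, $c\in U$ implies $c^*\in S$, and hence $c\in W$. Therefore
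$$w_c=v_c=w_a\,p_{c^*}/p_{a^*}. \tag{4}$$

*The array $w$ is a zero of $I$.* We need only consider squares with a diagonal $\{a,b\}\subseteq W$. Such a square lies in $H$ and has no edge of type $\theta$, and its image under $*$ is again a square. Applying (4) to the edges $aa'$ and $bb'$ gives
$$w_{a'}w_{b'}=w_aw_b\,\frac{p_{(a')^*}\,p_{(b')^*}}{p_{a^*}\,p_{b^*}}=w_aw_b .$$

*The array $w$ satisfies (3).* We need only consider squares with a diagonal joining a point $a\in W$ to a point $b\in S$. The other diagonal is then mixed, say with $a'\in U$ and $b'\in S$. The edge $ab'$ has type $\theta$: otherwise $aa^*$ and $ab'$ would span a square with diagonal $\{a^*,b'\}\subseteq S$, forcing $a\in S$. So the edge $aa'$ does not have type $\theta$, and (4) gives $w_{a'}=v_{a'}$. Thus $w$ and $v$ agree at all four corners, and (3) holds for $w$. This proves the claim.

**Step 3: a smaller prime.** Let $\lambda$ be an indeterminate, and let $Q$ be the kernel of the $k$-algebra map
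$$R\to K[\lambda],\qquad x_a\mapsto p_a+\lambda w_a .$$
Then $Q$ is prime. In the image of any generator of $I$, the coefficients of $1$ and $\lambda^2$ vanish because $p$ and $w$ are zeros of $I$. The coefficient of $\lambda$ vanishes because $w$ satisfies (3). Hence $I\subseteq Q$.

Setting $\lambda=0$ shows that $Q\subseteq P$. But $x_a\in P\setminus Q$ for every $a\in W$. This contradicts the minimality of $P$. ∎
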